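\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\restr}{\!\upharpoonright\!}
\newcommand{\strA}{\mathcal{A}}
\newcommand{\strB}{\mathcal{B}}
\newcommand{\strM}{\mathcal{M}}
\newcommand{\degc}{\mathbf{c}}
\newcommand{\degd}{\mathbf{d}}
\newcommand{\dego}{\mathbf{0}}
\DeclareMathOperator{\CatSpec}{CatSpec}
\DeclareMathOperator{\IsoSpec}{IsoSpec}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\len}{len}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem*{construct}{Construction}
\newtheorem*{verify}{Verification}

\begin{document}

\title[Strong degrees of categoricity and categoricity spectra]{Strong degrees of categoricity, categoricity spectra, and lowness for isomorphism}
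\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that for every nonempty $\Pi^0_1$ class in Baire space, the degrees that compute one of its elements form the categoricity spectrum of a computable structure, and that a single pair of copies realizes this spectrum. It follows that the strong degrees of categoricity are exactly the treeable degrees, which answers a question of Csima and Rossegger, and that lowness for categoricity coincides with lowness for isomorphism. We also characterize the categoricity spectra that contain a low$_2$ degree, contain a hyperimmune-free degree, or have positive measure.
\end{abstract}

\maketitle

\section{Introduction}

Fokina, Kalimullin, and Miller introduced the categoricity spectrum to measure how hard it is to identify the computable copies of a structure with one another \cite{fkm}. For computable structures $\strA$ and $\strB$, the \emph{isomorphism spectrum} $\IsoSpec(\strA,\strB)$ is the set of Turing degrees that compute an isomorphism from $\strA$ to $\strB$. The \emph{categoricity spectrum} $\CatSpec(\strA)$ is the intersection of these sets over all computable copies $\strB$ of $\strA$, and $\strA$ is \emph{$\degd$-computably categorical} if $\degd\in\CatSpec(\strA)$. A least element of $\CatSpec(\strA)$ is called a \emph{degree of categoricity}. It is a \emph{strong} degree of categoricity if, in addition, $\CatSpec(\strA)$ is the isomorphism spectrum of a single pair of computable copies of $\strA$.

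A central problem in the area is to determine which degrees and which spectra arise in this way; see \cite{f-survey} for a survey. Every degree that is d.c.e.\ in and above some $\dego^{(n)}$ is a strong degree of categoricity \cite{fkm}. Csima, Franklin, and Shore extended this into the transfinite and proved that all degrees of categoricity are hyperarithmetic \cite{cfs}. Csima and Ng showed that every $\Delta^0_2$ degree is a strong degree of categoricity \cite{cn}, while Anderson and Csima found a $\Sigma^0_2$ degree that is not a degree of categoricity \cite{ac}. Since the isomorphisms between two computable structures can be coded as the paths through a computable subtree of $\omega^{<\omega}$, a strong degree of categoricity must be \emph{treeable}: it must be the least degree of a path through such a tree. Building on a construction of Turetsky \cite{tur}, Csima and Rossegger proved the converse for degrees above $\dego''$, and by a different method they showed that every degree between $\dego'$ and $\dego''$ is a strong degree of categoricity \cite{cr}. They asked whether every treeable degree is a degree of categoricity \cite[Question 1]{cr}. Franklin and McNicholl had raised the corresponding question for least elements of isomorphism spectra \cite{fm}. All of the degrees realized by the results above are comparable with $\dego''$.

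The same gap between one pair of copies and all copies appears among the weak degrees. Franklin and Solomon call $\degd$ \emph{low for isomorphism} if every isomorphism spectrum containing $\degd$ contains $\dego$ \cite{fs14,fs19}, and Franklin and Turetsky proved that this is equivalent to the analogous property for paths through computable trees \cite{ft}. Such a degree is clearly \emph{low for categoricity}, meaning that every categoricity spectrum containing it contains $\dego$ (see \cite{cn-abstract,f-survey}). To prove the converse, one must control every computable copy of a structure using an oracle that may be very weak.

In this paper, we close the gap by showing that \emph{every nonempty isomorphism spectrum is a categoricity spectrum}. Section \ref{sec:systems} translates systems of linear equations into structures. In Section \ref{sec:spectra}, we prove our main result, Theorem \ref{thm:main}: for any computable sequence of trees with infinite paths, the degrees that compute a path through each tree form a categoricity spectrum. These turn out to be exactly the spectra of the structures with $\Sigma^0_3$ index sets. In Section \ref{sec:strong}, we conclude that the strong degrees of categoricity are precisely the treeable degrees or, equivalently, the degrees whose upper cone is $\Sigma^0_3$. In Section \ref{sec:low}, we conclude that the two lowness notions coincide.

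We write $\lambda$ for the empty string and $*$ for concatenation. Trees are subtrees of $\omega^{<\omega}$, paths are infinite, and $\Spec(T)$ is the set of degrees that compute a path through $T$. A set of degrees is $\Sigma^0_3$ (or has positive measure) if the class of subsets of $\omega$ with degree in that set is lightface $\Sigma^0_3$ (or has positive measure). Computable structures have domain $\omega$ and a computable relational language. The \emph{index set} of $\strA$ is $\Ind(\strA)=\{i \mid \strM_i\cong\strA\}$, where $\langle\strM_i\rangle$ is a standard list of the partial computable structures in the language of $\strA$.

\section{Linear systems}\label{sec:systems}

We begin by reducing the construction of a structure to linear algebra over the two-element field. By a \emph{space} we mean the collection of finite subsets of a computable set, given by canonical indices, with symmetric difference as addition and $0=\emptyset$.

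\begin{definition}
A \emph{system} consists of
\begin{enumerate}
\item an infinite computable set $V$ of \emph{variables} and, uniformly in $v\in V$, a space $G_v$;
\item a computable set $K$ of \emph{equations} and, uniformly in $k\in K$, a tuple $(v_1,\ldots,v_r)$ of distinct variables, a space $H_k$, and a computable linear map $L_k$ from $G[k]=G_{v_1}\times\cdots\times G_{v_r}$ to $H_k$; and
\item a c.e.\ set $O\subseteq K$ of \emph{waived} equations.
\end{enumerate}
An \emph{instance} is an element $b$ of $\prod_k H_k$, and an \emph{assignment} is an element $x$ of $\prod_v G_v$. We write $x[k]$ for $(x_{v_1},\ldots,x_{v_r})$. We say that $x$ \emph{satisfies equation $k$ for $b$} if $k\in O$ or $L_k(x[k])=b_k$, and that $x$ \emph{solves} $b$ if it satisfies every equation for $b$.
\end{definition}

Note that if $x$ solves $b$ and $x'$ solves $b'$, then $x+x'$ solves $b+b'$. Computable instances will correspond to computable structures and solutions to isomorphisms. We will also allow an isomorphism to alter the instance first, by adding finitely many members of a list fixed in advance.

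\begin{notation}
A \emph{list of corrections} for a system is a uniformly partial computable sequence $\langle u^j\rangle_{j\in J}$, where $J$ is a computable set and $u^j_k\in H_k$ whenever $u^j_k$ is defined. Let $Y$ be the space of finite subsets of $J$. For $y\in Y$, we put $u^y_k=\sum_{j\in y}u^j_k$, which is defined just when each summand is. In particular, the empty set $y$ gives the zero instance.
\end{notation}

The next lemma uses two devices from Turetsky's construction \cite{tur}: affine spaces over the two-element field as sorts, and extra elements that witness c.e.\ relations. Lakerdas-Gayle has used a single such affine space to control infinitely many components in order to form unions of isomorphism spectra \cite{lg}. For us, the important point is that the corrections create new isomorphisms but no new kinds of copies.

\begin{lemma}\label{lem:structure}
Fix a system and a list of corrections. To each computable instance $b$ we can assign a computable structure $\strA_b$, uniformly in an index for $b$, so that the following hold.
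\begin{enumerate}
\item A degree $\degd$ computes an isomorphism from $\strA_0$ to $\strA_b$ if and only if there is a $y\in Y$ such that $u^y$ is total and $\degd$ computes a solution to $b+u^y$.
\item Every computable copy of $\strA_0$ is computably isomorphic to $\strA_b$ for some computable instance $b$ that has a solution.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k\in K$, let $R_k(b)$ be the set of pairs $(y,a)\in Y\times G[k]$ such that
\[
u^y_k \text{ is defined} \quad\text{and}\quad \bigl(k\in O \ \text{ or }\ L_k(a)=b_k+u^y_k\bigr).
\]
These sets are uniformly c.e. If $u^y_k$ and $u^{y'}_k$ are defined, then $u^{y+y'}_k$ is defined and equal to their sum. Therefore $R_k(b)+R_k(b')\subseteq R_k(b+b')$. Since $0\in R_k(0)$, it follows that $R_k(0)$ is a subspace and that for every $p\in Y\times G[k]$,
\begin{equation}\label{eq:coset}
p\in R_k(b) \iff R_k(b)=R_k(0)+p.
\end{equation}

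Take a symbol $\star\notin V$ and set $G_\star=Y$. The structure $\strA_b$ has a \emph{point} $(v,a)$ for each $v\in V\cup\{\star\}$ and $a\in G_v$, and it has a \emph{witness} $w_{k,p}$ for each $k\in K$ and $p\in R_k(b)$. Its relations hold in exactly the following cases.
\begin{itemize}
\item $P_v$ holds of the points $(v,a)$.
\item For $c\in G_v$, $E_{v,c}$ holds of the pairs $((v,a),(v,a+c))$.
\item If equation $k$ has variables $v_1,\ldots,v_r$ and $p=(y,a_1,\ldots,a_r)\in R_k(b)$, then $W_k$ holds of
$(w_{k,p},(\star,y),(v_1,a_1),\ldots,(v_r,a_r))$.
\end{itemize}
The universe is an infinite c.e.\ set on which the relations are uniformly decidable. Enumerating it without repetition gives a computable structure with domain $\omega$.

We first prove (1). An isomorphism from $\strA_0$ to $\strA_b$ preserves each $P_v$ and $E_{v,c}$, so it acts on points by
\[
(\star,a)\mapsto(\star,a+y) \qquad\text{and}\qquad (v,a)\mapsto(v,a+x_v)\quad (v\in V)
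\]
for some $y\in Y$ and some assignment $x$ that it computes. It also matches the tuples that have $W_k$-witnesses, so $R_k(b)=R_k(0)+(y,x[k])$ for all $k$. By \eqref{eq:coset}, this says that $(y,x[k])\in R_k(b)$ for all $k$; that is, $u^y$ is total and $x$ solves $b+u^y$. Conversely, given such $y$ and $x$, \eqref{eq:coset} shows that the displayed map, extended by $w_{k,p}\mapsto w_{k,p+(y,x[k])}$, is an isomorphism. It is computable from $x$.

For (2), let $\strM$ be computable and let $g:\strA_0\to\strM$ be an isomorphism, not necessarily computable. Set $m_\star=g(\star,0)$, and for $v\in V$, let $m_v$ be the least element of $\strM$ satisfying $P_v$. For each point $(v,a)$, let $h(v,a)$ be the unique $m$ such that $E_{v,a}(m_v,m)$ holds in $\strM$. The map $h$ is computable because its definition uses only one value of $g$. Define $z_v$ by $g(v,z_v)=m_v$. Then $z_\star=0$ and $h(v,a)=g(v,a+z_v)$. Thus $h$ is a bijection from the points onto their $g$-images that preserves each $P_v$ and $E_{v,c}$.

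Let $Q_k$ be the set of $p\in Y\times G[k]$ such that the $h$-image of the corresponding tuple of points has a $W_k$-witness in $\strM$. These sets are uniformly c.e., and
\[
Q_k=R_k(0)+(0,z[k]).
\]
In particular, $Q_k$ has an element whose $Y$-coordinate is $0$. We search for such an element $(0,a)$ and set $b_k=L_k(a)$. This defines a computable instance $b$. As $(0,a)\in R_k(b)\cap Q_k$, we obtain $R_k(b)=R_k(0)+(0,a)=Q_k$ from \eqref{eq:coset}. We can therefore extend $h$ to a computable isomorphism from $\strA_b$ to $\strM$ by searching for the unique witness of each tuple. Finally, $(0,z[k])\in R_k(b)$ for every $k$, so $\langle z_v\rangle_{v\in V}$ solves $b$.
\end{proof}

\section{Categoricity spectra}\label{sec:spectra}

Csima and Rossegger proved that $\Spec(T)$ is a categoricity spectrum when $T$ is a computable tree that has a path and all of whose paths compute $\dego''$ \cite[Theorem 1]{cr}. We now remove the hypothesis about $\dego''$ and allow infinitely many trees.

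\begin{thm}\label{thm:main}
Let $\langle T_m\rangle_{m\in\omega}$ be a uniformly computable sequence of trees, each of which has a path. There is a computable structure $\strA$ such that
\[
\CatSpec(\strA)=\bigcap_m\Spec(T_m).
\]
Moreover, $\Ind(\strA)$ is $\Sigma^0_3$, and for each $m$ there is a computable copy $\strB_m$ of $\strA$ such that every isomorphism from $\strA$ to $\strB_m$ computes a path through $T_m$.
\end{thm}

As in \cite{tur}, which builds on \cite{dkllmt,ft}, we code paths by parity conditions, and we keep a potential copy under control by making the coding wait for it. In \cite{cr,tur}, a single coding tree waits for all potential copies. A path through it must know which of them will respond, and this is where $\dego''$ enters. We instead use infinitely many coding locations, called towers. Each waits for only finitely many potential copies, according to a fixed finite guess. A given copy is then under control on all towers with long guesses, but it may be very complicated on the others. We cancel it there by making that part of the copy itself into a correction. The price for using this correction is a path through a tower with a longer guess.

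\begin{proof}
Let $S=\bigcap_m\Spec(T_m)$, and note that $S\neq\emptyset$. After replacing $T_m$ by a tree whose paths code tuples of paths through $T_0,\ldots,T_m$, we may assume that $\Spec(T_0)\supseteq\Spec(T_1)\supseteq\cdots$.

We will define a system and a list of corrections, and $\strA$ will be the structure $\strA_0$ given by Lemma \ref{lem:structure}. Writing $b^e$ for the $e$-th partial computable instance, we will meet the following requirements.
\begin{description}
\item[$\mathcal{R}_e$] If $b^e$ is total and has a solution, then $S\subseteq\IsoSpec(\strA,\strA_{b^e})$.
\item[$\mathcal{S}_m$] There is a computable $\strB_m\cong\strA$ with $\IsoSpec(\strA,\strB_m)\subseteq\Spec(T_m)$.
\end{description}
By Lemma \ref{lem:structure}(2), the $\mathcal{R}$ requirements give $S\subseteq\CatSpec(\strA)$. The $\mathcal{S}$ requirements give the reverse inclusion.

\begin{construct}
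A \emph{guess} is a finite string $\tau$ with entries in $\omega\cup\{\infty\}$. For each guess $\tau$, our system has a \emph{tower} of variables $x^\tau_0,x^\tau_1,\ldots$, where $x^\tau_n$ ranges over the finite sets of strings of length $n$ in $T_{|\tau|}$. We call $|\tau|$ the \emph{rank} of the tower. Let $\partial$ be the linear map given by $\partial\{\nu*i\}=\{\nu\}$, so that $\nu\in\partial a$ exactly when $a$ contains an odd number of immediate extensions of $\nu$. The equations of tower $\tau$ are
\begin{align*}
x^\tau_0&=r^\tau &&\text{(the \emph{root})},\\
x^\tau_n+\partial x^\tau_{n+1}&=c^\tau_n &&\text{(the $n$-th \emph{link}, for $n\in\omega$)},\\
x^\tau_n&=\ell^\tau_n &&\text{(the $n$-th \emph{lock}, for $n\in\omega$)}.
\end{align*}
The left sides specify the maps $L_k$. The right sides name the entries of an instance, with $r^\tau$ in the space of $x^\tau_0$ and with $c^\tau_n$ and $\ell^\tau_n$ in the space of $x^\tau_n$. There are no other equations, so different towers do not interact. Let $\rho^\tau$ be the instance in which $r^\tau=\{\lambda\}$ and all other entries are $0$.

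Now that $K$ and the spaces $H_k$ are fixed, we let $b^e_k=\varphi_e(k)$ if $\varphi_e(k)$ converges to an element of $H_k$, and we leave $b^e_k$ undefined otherwise. Every computable instance is $b^e$ for some $e$.

Next, we specify the waived equations. A partial instance is \emph{coherent at $(\tau,n)$} if
\[
\ell^\tau_n+\partial\ell^\tau_{n+1}=c^\tau_n \quad\text{and, in case $n=0$,}\quad \ell^\tau_0=r^\tau,
\]
with all of these entries defined. For $b^e$, this is a c.e.\ condition on $e$, $\tau$, and $n$. Fix a computable numbering $\langle\tau,n\rangle$ of the pairs $(\tau,n)$ that is strictly increasing in $n$. Let $\len(e,s)$ be the greatest $q\leq s$ such that, by stage $s$, we have seen that $b^e$ is coherent at every $(\tau,n)$ for which $\langle\tau,n\rangle<q$, $e<|\tau|$, and $\tau(e)=\infty$. This function is computable and nondecreasing in $s$.

Roots and links are never waived. We waive the $n$-th lock of tower $\tau$ if and only if there is a stage $s\geq n$ such that for every $e<|\tau|$,
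\begin{enumerate}
\item[(W1)] if $\tau(e)=\infty$, then $\len(e,s)>\langle\tau,n\rangle$, and
\item[(W2)] if $\tau(e)\in\omega$, then $\len(e,s)=\tau(e)$.
\end{enumerate}
The set of waived equations is c.e., so we have defined a system.

Finally, we specify the corrections. Let $J$ be the set of guesses of odd length. If $|\tau|=2e+1$, we let $u^\tau$ agree with $b^e$ on the towers of rank less than $|\tau|$ and with $\rho^\tau$ on all other towers. These partial instances are uniformly partial computable.
\end{construct}

\begin{verify}
Let $t(e)=\lim_s\len(e,s)\in\omega\cup\{\infty\}$, and call a guess \emph{true} if it is an initial segment of $t$. There is exactly one true guess of each length. We begin with the coding of paths.
\end{verify}

\begin{lemma}\label{lem:paths}
Any assignment that satisfies the root and links of tower $\tau$ for $\rho^\tau$ computes a path through $T_{|\tau|}$. If $\tau$ is true, then every path through $T_{|\tau|}$ computes a solution to $\rho^\tau$.
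\end{lemma}

\begin{proof}
For an assignment as in the first statement, $x^\tau_0=\{\lambda\}$ and $x^\tau_n=\partial x^\tau_{n+1}$ for all $n$. Every string in $x^\tau_n$ thus has an immediate extension in $x^\tau_{n+1}$. We obtain a path by starting at $\lambda$ and always taking the least such extension.

If $\tau$ is true, then for each $n$, (W1) and (W2) hold at all sufficiently large stages, so every lock of tower $\tau$ is waived. Given a path $f$, we solve $\rho^\tau$ by setting $x^\tau_n=\{f\restr n\}$ and assigning $0$ to the variables of the other towers.
\end{proof}

We call $e$ \emph{good} if $b^e$ is total and some computable assignment satisfies, for $b^e$, all equations of all towers of rank greater than $2e$.

\begin{lemma}\label{lem:good}
If $b^e$ is total and has a solution, then $e$ is good.
\end{lemma}

\begin{proof}
Let $z$ be a solution, and let $r^\tau$, $c^\tau_n$, and $\ell^\tau_n$ denote the entries of $b^e$. We claim that $b^e$ is coherent at $(\tau,n)$ whenever $e<|\tau|$ and $\tau(e)=\infty$. If not, then $\len(e,s)\leq\langle\tau,n\rangle<\langle\tau,n+1\rangle$ for all $s$. By (W1), neither the $n$-th nor the $(n+1)$-st lock of tower $\tau$ is waived, so $z^\tau_n=\ell^\tau_n$ and $z^\tau_{n+1}=\ell^\tau_{n+1}$. Since $z$ satisfies the root and the $n$-th link, $b^e$ is coherent at $(\tau,n)$ after all. This proves the claim, and it follows that $t(e)=\infty$.

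We now define a computable assignment $x$ on each tower $\tau$ with $|\tau|>2e$, uniformly in $\tau$. Note that $\tau(e)$ is defined. First, suppose $\tau(e)=\infty$. We set $x^\tau_n=\ell^\tau_n$ for all $n$. This satisfies the locks trivially, and it satisfies the root and links by the claim.

Second, suppose $\tau(e)\in\omega$. Because $t(e)=\infty$, we can search for a stage $s_0$ with $\len(e,s_0)>\tau(e)$. Condition (W2) fails at every stage $s\geq s_0$, so the $n$-th lock of tower $\tau$ is not waived for any $n\geq s_0$. We set $x^\tau_n=\ell^\tau_n$ for $n\geq s_0$ and then, working downward, $x^\tau_n=c^\tau_n+\partial x^\tau_{n+1}$ for $n<s_0$. The solution $z$ obeys the same identities. Hence $x$ agrees with $z$ on this tower and satisfies its equations.
\end{proof}

\begin{lemma}\label{lem:upper}
If $e$ is good, then $S\subseteq\IsoSpec(\strA,\strA_{b^e})$. In particular, each requirement $\mathcal{R}_e$ is met.
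\end{lemma}

\begin{proof}
Let $\tau$ be the true guess of length $2e+1$. Since $b^e$ is total, so is $u^\tau$, and
\[
b^e+u^\tau=b'+\rho^\tau,
\]
where $b'$ is $0$ on the towers of rank at most $2e$ and agrees with $b^e$ on the rest. The instance $b'$ has a computable solution: use $0$ on the former towers and the assignment witnessing that $e$ is good on the latter. By Lemma \ref{lem:paths}, every $\degd\in S$ computes a solution to $\rho^\tau$. The sum of these two solutions solves $b^e+u^\tau$, and we apply Lemma \ref{lem:structure}(1) with $y=\{\tau\}$. The last statement now follows from Lemma \ref{lem:good}.
\end{proof}

\begin{lemma}\label{lem:lower}
Each requirement $\mathcal{S}_m$ is met.
\end{lemma}

\begin{proof}
Let $\tau$ be the true guess of length $2m$, and let $\strB_m=\strA_{\rho^\tau}$. The instance $\rho^\tau$ has a solution by Lemma \ref{lem:paths}, so $\strB_m\cong\strA$.

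Suppose $\degd\in\IsoSpec(\strA,\strB_m)$. By Lemma \ref{lem:structure}(1), there is a finite $y\subseteq J$ such that $u^y$ is total and $\degd$ computes a solution to $\rho^\tau+u^y$. Since $|\tau|$ is even, $\tau\notin y$. Choose $\sigma$ of greatest length in $y\cup\{\tau\}$. For each $\pi\in y$, we have $|\pi|\leq|\sigma|$, so $u^\pi$ agrees with $\rho^\pi$ on tower $\sigma$. On this tower, then, $\rho^\tau+u^y$ agrees with $\sum_{\pi\in y\cup\{\tau\}}\rho^\pi$ and hence with $\rho^\sigma$. By Lemma \ref{lem:paths}, $\degd\in\Spec(T_{|\sigma|})$. As $|\sigma|\geq 2m\geq m$, we have $\degd\in\Spec(T_m)$.
\end{proof}

It remains to consider the index set. By Lemmas \ref{lem:structure}(2), \ref{lem:good}, and \ref{lem:upper}, and because $S\neq\emptyset$, we have $\strM_i\cong\strA$ if and only if $\strM_i$ is total and there are $e$ and $j$ such that $e$ is good and $\varphi_j$ is an isomorphism from $\strA_{b^e}$ to $\strM_i$. Since being waived is a c.e.\ condition, it is $\Pi^0_2$ to say that $b^e$ is total and that a given index computes an assignment witnessing that $e$ is good. The conditions on $\strM_i$ and $\varphi_j$ are also $\Pi^0_2$. Therefore, $\Ind(\strA)$ is $\Sigma^0_3$.
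\end{proof}

To turn this theorem into a characterization, we need a standard fact, whose proof by Skolem functions goes back to Jockusch and McLaughlin \cite{jm}.

\begin{lemma}\label{lem:skolem}
For every computable tree $T$, $\Spec(T)$ is $\Sigma^0_3$. Conversely, from an index for a $\Sigma^0_3$ class $C\subseteq\omega^\omega$, we can find a computable tree $T$ such that $\Spec(T)$ is the set of degrees that compute an element of $C$.
\end{lemma}

\begin{proof}
A set $X$ computes a path through $T$ if and only if there is an $e$ such that for every $n$, $\Phi^X_e\restr n$ converges to a string in $T$. This is a $\Sigma^0_3$ condition. For the converse, write $C=\{f\mid\exists j\,\forall m\,\exists n\,R(j,m,f\restr n)\}$ with $R$ computable. Let the paths through $T$ code the $\Pi^0_1$ class of triples $(j,f,g)$ such that $R(j,m,f\restr g(m))$ holds for all $m$. Each such triple has $f\in C$, and each $f\in C$ computes such a triple.
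\end{proof}

Recall from \cite{bky} that a structure has \emph{finite spectral dimension} if its categoricity spectrum is the intersection of the isomorphism spectra of finitely many pairs of its computable copies.

\begin{thm}\label{thm:finite}
The following are equivalent for a nonempty set $S$ of Turing degrees.
\begin{enumerate}
\item $S$ is closed upward and $\Sigma^0_3$.
\item $S=\Spec(T)$ for some computable tree $T$.
\item $S=\CatSpec(\strA)=\IsoSpec(\strA,\strB)$ for some computable $\strA$ and $\strB$.
\item $S$ is an isomorphism spectrum.
\item $S$ is the categoricity spectrum of a computable structure of finite spectral dimension.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma \ref{lem:skolem} shows that (1) and (2) are equivalent. Given (2), we apply Theorem \ref{thm:main} with every $T_m$ equal to $T$ and obtain
\[
S=\CatSpec(\strA)\subseteq\IsoSpec(\strA,\strB_0)\subseteq S,
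\]
which is (3). Clearly, (3) implies (4) and (5). Finally, the isomorphisms between two computable structures form a $\Pi^0_2$ class. By Lemma \ref{lem:skolem}, isomorphism spectra and their finite intersections are $\Sigma^0_3$, so each of (4) and (5) implies (1).
\end{proof}

Miller and Shlapentokh realized the PA degrees as a categoricity spectrum \cite{ms}. Theorem \ref{thm:finite} does the same for the DNC degrees, the degrees that compute a Martin-L\"of random set, and the degrees that compute a 2-random set, since the underlying classes are $\Pi^0_1$, $\Sigma^0_2$, and $\Sigma^0_3$, respectively. In particular, there is a structure that is not computably categorical but is $\degd$-computably categorical for almost every $\degd$. Lakerdas-Gayle showed that isomorphism spectra are closed under computable unions \cite{lg}, and we now see that these unions are categoricity spectra as well.

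Using infinitely many trees, we obtain a second characterization.

\begin{thm}\label{thm:index}
A nonempty set $S$ of Turing degrees is the categoricity spectrum of a computable structure with a $\Sigma^0_3$ index set if and only if $S=\bigcap_m\Spec(T_m)$ for some uniformly computable sequence of trees $\langle T_m\rangle$.
\end{thm}

\begin{proof}
If $S$ is such an intersection, then each $T_m$ has a path and Theorem \ref{thm:main} applies. Conversely, suppose that $S=\CatSpec(\strA)$ and $\Ind(\strA)=\{i\mid\exists j\,\psi(i,j)\}$, where $\psi$ is $\Pi^0_2$. Let $C_{i,j}$ be the class of all $f$ such that either $\psi(i,j)$ fails, or $\strM_i$ is total and $f$ is an isomorphism from $\strA$ to $\strM_i$. These classes are uniformly $\Sigma^0_3$, and a degree lies in $S$ exactly when it computes an element of each of them. We finish by applying Lemma \ref{lem:skolem}.
\end{proof}

The condition on the index set is automatic once the spectrum is large enough.

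\begin{cor}\label{cor:large}
Let $S$ be a set of degrees that contains a low$_2$ degree, contains a hyperimmune-free degree, or has positive measure. Then $S$ is a categoricity spectrum if and only if $S=\bigcap_m\Spec(T_m)$ for some uniformly computable sequence of trees $\langle T_m\rangle$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:index}, it is enough to show that $\Ind(\strA)$ is $\Sigma^0_3$ whenever $\CatSpec(\strA)=S$. Use Lemma \ref{lem:skolem} to find uniformly computable trees $U_i$ such that $\Spec(U_i)=\IsoSpec(\strA,\strM_i)$ if $\strM_i$ is total and $\Spec(U_i)=\emptyset$ otherwise. If $i\in\Ind(\strA)$, then $S\subseteq\Spec(U_i)$, and if not, then $U_i$ has no path.

First, suppose $\degd\in S$ is low$_2$. Then $\Ind(\strA)=\{i\mid\degd\in\Spec(U_i)\}$ is c.e.\ in $\degd''=\dego''$.

Second, suppose $\degd\in S$ is hyperimmune-free, so that every $\degd$-computable function has a computable bound. By K\"onig's lemma, $i\in\Ind(\strA)$ if and only if there is a total computable $g$ such that $U_i$ contains strings of every length that are pointwise bounded by $g$. This is a $\Sigma^0_3$ condition.

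Third, suppose $S$ has positive measure. If $i\in\Ind(\strA)$, then a single functional computes a path through $U_i$ from a positive measure set of oracles. Thus there are an $e$ and a rational $q>0$ such that for all $n$,
\[
\mu\{X\mid \Phi^X_e\restr n\text{ converges to a string in }U_i\}>q.
\]
Conversely, if such $e$ and $q$ exist, then these decreasing classes have nonempty intersection, so $U_i$ has a path. The displayed inequality is $\Sigma^0_1$, so $\Ind(\strA)$ is again $\Sigma^0_3$.
\end{proof}

These results do not describe all categoricity spectra, as the following example, based on the highness notions of \cite{cft}, shows. Take a computable list of nonempty trees for which having a path is $\Sigma^1_1$-complete. Build one tower over each, with no locks and no corrections. By Lemma \ref{lem:structure} and the proof of Lemma \ref{lem:paths}, each degree in the resulting categoricity spectrum computes a path through every tree on the list that has one, so Kleene's $\mathcal{O}$ is arithmetical in it. By the Gandy basis theorem (see \cite{sacks}), every nonempty $\Sigma^1_1$ class has an element in which $\mathcal{O}$ is not hyperarithmetic. This spectrum is therefore not arithmetical, whereas those in Theorem \ref{thm:index} are $\Pi^0_4$.

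\section{Strong degrees of categoricity}\label{sec:strong}

We now specialize to spectra with a least element. Recall that the least element of an isomorphism spectrum, if there is one, is called a \emph{degree of isomorphism}. The next theorem gives positive answers to the questions from \cite{cr} and \cite{fm} mentioned in the introduction.

\begin{thm}\label{thm:strong}
The following are equivalent for a Turing degree $\degd$.
\begin{enumerate}
\item $\degd$ is a strong degree of categoricity.
\item $\degd$ is a degree of isomorphism.
\item $\degd$ is treeable.
\item The class $\{X\subseteq\omega\mid \deg(X)\geq\degd\}$ is $\Sigma^0_3$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $S$ be the cone of degrees above $\degd$. A tree $T$ has $\Spec(T)=S$ exactly when $\degd$ is the least degree of a path through $T$. The four statements are therefore conditions (3), (4), (2), and (1) of Theorem \ref{thm:finite} for this $S$.
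\end{proof}

In particular, the degree of every $\Pi^0_2$ singleton in Cantor space or Baire space is a strong degree of categoricity. A $\Delta^0_2$ set $D$ with computable approximation $\langle D_s\rangle$ is the only $X$ satisfying $\forall n\,\forall s\,\exists s'>s\,(D_{s'}(n)=X(n))$, so we recover the theorem of Csima and Ng \cite{cn}. More generally, if $\degc$ contains a $\Pi^0_2$ singleton, then so does every degree between $\degc$ and $\degc'$ (see \cite{cr}), and hence every $n$-CEA degree is a strong degree of categoricity. We also obtain examples far from the iterated jumps of $\dego$.

\begin{cor}
For every computable ordinal $\alpha\geq 2$, there is a strong degree of categoricity that is incomparable with $\dego^{(\beta)}$ for all $\beta$ with $1\leq\beta\leq\alpha$.
\end{cor}

\begin{proof}
By a theorem of Harrington (see \cite{gerdes}, or the statement in \cite{cr}), there is a computable tree with a unique path $h$ such that $h'\equiv_T h\oplus\emptyset'$ and $h\not\leq_T\emptyset^{(\alpha)}$. If $h$ computed $\emptyset'$, we would have $h'\equiv_T h$, which is impossible. The degree of $h$ is treeable, so it is as required.
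\end{proof}

\section{Lowness for categoricity}\label{sec:low}

Finally, we return to the lowness notions. We obtain more than their equivalence: categoricity, isomorphism, and paths induce the same preorder on the Turing degrees.

\begin{thm}\label{thm:preorder}
The following are equivalent for Turing degrees $\degc$ and $\degd$.
\begin{enumerate}
\item Every $\degc$-computably categorical structure is $\degd$-computably categorical.
\item Every isomorphism spectrum that contains $\degc$ contains $\degd$.
\item Every computable tree with a $\degc$-computable path has a $\degd$-computable path.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{lem:skolem}, (3) implies (2), and (2) implies (1) by definition. Assume (1), and let $T$ be a computable tree with $\degc\in\Spec(T)$. By Theorem \ref{thm:finite}, $\Spec(T)$ is a categoricity spectrum, so it contains $\degd$.
\end{proof}

For $\degd=\dego$, the equivalence of (2) and (3) is due to Franklin and Turetsky \cite{ft}. The equivalence with (1) gives the following.

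\begin{cor}
A Turing degree is low for categoricity if and only if it is low for isomorphism.
\end{cor}

The results of Franklin and Solomon in \cite{fs14,fs19} therefore all hold for lowness for categoricity. For instance, no Martin-L\"of random set has this property, every countable ideal of degrees with this property has an upper bound with this property, and among the hyperimmune-free degrees it neither implies nor follows from computable traceability.

\end{document}
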